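\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.3in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ssl}{\mathfrak{sl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\newcommand{\introRef}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem \introRef}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary \introRef}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
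\newtheorem{example}[theorem]{Example}

\title{Semisimple symmetries of fat points and of elliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least number of equations of a fat point on which a given
semisimple group acts with a given cotangent representation. It follows that
the codimension of a Borel subgroup in the automorphism group of a fat point is
at most the complete intersection defect, and we classify the cases of equality.
We also determine which semisimple Lie algebras act on a rationally elliptic
space of given homotopy Euler characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Finite-dimensional complete intersections have few symmetries: in characteristic
zero, the identity component of their automorphism group is solvable. At the other
extreme, the whole group $GL_n$ acts on $K[x_1,\dots,x_n]/(x_1,\dots,x_n)^2$, an
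algebra with $\binom{n+1}{2}$ equations. The aim of this note is to find the exact
number of equations that a semisimple group of symmetries requires.

Let $K$ be an algebraically closed field of characteristic zero. A \emph{fat point}
is a finite-dimensional commutative local $K$-algebra $A$. If $A$ has embedding
dimension $n(A)$ and is minimally defined by $r(A)$ equations, its \emph{defect} is
\[\delta(A):=r(A)-n(A)\geq 0.\]
The defect vanishes exactly for complete intersections. The \emph{order} $\ord(A)$
is the least order of vanishing of an equation.

The solvability statement above was conjectured by Halperin. Kraft and Procesi
\cite{KP} proved it for graded algebras generated in degree one. Schulze \cite{Sch}
showed that $\Der A$ is solvable whenever $\delta(A)<\ord(A)-1$, which settles the
conjecture for fat points. Perepechko \cite{Pe} treated non-local algebras and
classified the non-solvable examples with $\delta(A)=\ord(A)-1$. Tjurina algebras of
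isolated hypersurface singularities have defect at most one, and their derivations
were studied earlier by Yau \cite{Y}. A different conjecture of Halperin, on
derivations of negative degree, is the subject of the recent preprint \cite{Ma}.

The results of Schulze and Perepechko locate the threshold at which semisimple
symmetry first appears. They leave open which symmetries are possible beyond it.
We solve this problem for every semisimple group, every representation and every
order. Let $L(\lambda)$ denote the irreducible representation of highest weight
$\lambda$.

\renewcommand{\introRef}{\ref{thm:main}}
\begin{theorem*}
Let $G$ be a connected semisimple group, let $V=\bigoplus_{i=1}^sL(\lambda_i)$ and let
$l\geq2$. Among the fat points $A$ of order at least $l$ with an action of $G$ such
that $\m_A/\m_A^2\cong V$, the least value of $r(A)$ is
\[\sum_{i=1}^s\dim L(l\lambda_i).\]
It is attained exactly when the space of minimal equations of $A$ is isomorphic to
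$\bigoplus_iL(l\lambda_i)$.
\end{theorem*}

No grading on $A$ is assumed. As a consequence, the solvability theorem becomes the
case $\delta(A)=0$ of an optimal inequality:

\renewcommand{\introRef}{\ref{cor:flag}}
\begin{corollary*}
Let $A$ be a fat point and $B$ a Borel subgroup of $\Aut(A)$. Then
\[\dim\Aut(A)/B\leq\delta(A).\]
Equality holds if and only if $A$ is the tensor product of a complete intersection
with algebras of the form $K[x_1,\dots,x_m]/(x_1,\dots,x_m)^2$.
\end{corollary*}

We also obtain a necessary and sufficient condition for a semisimple Lie algebra to
act faithfully on a fat point of prescribed defect (Corollary~\ref{cor:real}).

There is a parallel question in rational homotopy theory. For a simply connected
rationally elliptic space $X$, the role of the defect is played by
\[\kappa(X):=\dim\pi_{\mathrm{odd}}(X)\otimes\QQ-\dim\pi_{\mathrm{even}}(X)\otimes\QQ\geq0,\]
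the negative of the homotopy Euler characteristic. Let $\mathfrak e(X)$ be the
complex Lie algebra of the algebraic group of self-equivalences of $X_\QQ$. For a
simple Lie algebra $\s$, put $c(\s)=1$ if $\s\cong\ssl_2$. Otherwise let $c(\s)$ be
the least dimension of a non-trivial representation of $\s$.

\renewcommand{\introRef}{\ref{thm:ell}}
\begin{theorem*}
Let $\g=\s_1\oplus\dots\oplus\s_t$ be a sum of complex simple Lie algebras and let
$k\geq0$. There is an elliptic space $X$ with $\kappa(X)=k$ and
$\g\subset\mathfrak e(X)$ if and only if $k\geq c(\s_1)+\dots+c(\s_t)$.
\end{theorem*}

In particular, the semisimple rank of the group of self-equivalences is at most
$\kappa(X)$. Allday and Halperin \cite{AH} proved the same bound for the rank of a
torus acting almost freely on $X$.

We make the scope of these results precise. The solvability conjecture itself is not
new here. The problem we solve is its quantitative continuation, which we have not
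seen recorded as a conjecture. We prove nothing in positive characteristic, where the
statements fail as they stand (Remark~\ref{rem:p}).

The technical core is Proposition~\ref{prop:key}. We restrict the equations to the
vectors fixed by a maximal unipotent subgroup. Each irreducible module of generators
then contributes one variable, and each irreducible module of equations contributes
one polynomial. Krull's height theorem on coordinate subspaces compares the two sets
of highest weights, and the logarithmic concavity of Weyl's dimension formula turns
this into a sharp comparison of dimensions. The use of weights together with a
dimension count is in the spirit of \cite{KP,Sch,Pe}, and the count on coordinate
subspaces goes back to Friedlander and Halperin \cite{FH}. What we add is the
comparison for an arbitrary semisimple group, its sharpness, and its consequences.

\section{Preliminaries and Notation}

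In this section we fix notation, recall equivariant presentations of fat points, and
prove two lemmas on dimensions of irreducible representations. For the standard facts
on Lie algebras and algebraic groups we refer to \cite{Hu,Bo}.

\subsection{Semisimple groups}
Throughout, $G$ is a connected semisimple group over $K$ with Lie algebra $\g$. We fix
a maximal torus $T$ and positive roots $\Phi^+$, with half-sum $\rho$. We write $\uu$
and $\uu^-$ for the sums of the positive and of the negative root spaces, and
$b(\g):=|\Phi^+|$. The space $L(\lambda)/\uu^-L(\lambda)$ is a line of weight
$\lambda$. Every finite-dimensional $G$-module $M$ splits as $M^G\oplus M_+$, where
$M_+$ is the sum of the non-trivial irreducible submodules.

\subsection{Fat points}\label{sec:fat}
Let $A$ be a fat point with maximal ideal $\m_A$. Put $V=\m_A/\m_A^2$ and $S=\Sym V$,
and let $\m\subset S$ be the ideal generated by $V$. A lift of $V$ to $\m_A$ gives
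$A=S/I$, where $I\subset\m^2$ contains a power of $\m$. Then
\[n(A)=\dim V,\qquad r(A)=\dim I/\m I,\]
and $\ord(A)\geq l$ means that $I\subset\m^l$. None of this depends on the lift. We
call $I/\m I$ the \emph{space of minimal equations}. The defect is additive under
tensor products.

The group $\Aut(A)$ is linear algebraic, with Lie algebra $\Der A$. Hence a semisimple
subalgebra of $\Der A$ integrates to an action of the corresponding simply connected
group.

Suppose that $G$ acts on $A$. By complete reducibility we may choose the lift of $V$
equivariantly. Then $I$ is $G$-stable, and there is a $G$-submodule $W\subset I$
which maps isomorphically onto $I/\m I$. By Nakayama's lemma, $W$ generates $IS_\m$.
Therefore the origin is an isolated point of the zero set of $W$ in $V^*$. Since $V$
generates $A$, the algebra $\g$ acts faithfully on $A$ if and only if it acts
faithfully on $V$.

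\subsection{Weyl's formula}
For a dominant weight $\lambda$ we have
\begin{equation}\label{eq:weyl}
D(\lambda):=\dim L(\lambda)=\prod_{\alpha\in\Phi^+}
\Bigl(1+\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}\Bigr).
\end{equation}

\begin{lemma}\label{lem:concave}
Let $\nu_1,\dots,\nu_m$ be non-zero dominant weights and let $m\geq l\geq1$. Then
\[D(\nu_1+\dots+\nu_m)\geq\min_aD(l\nu_a),\]
and equality implies $m=l$ and $\nu_1=\dots=\nu_l$.
\end{lemma}

\begin{proof}
By \eqref{eq:weyl}, adding a non-zero dominant weight strictly increases $D$. So it
suffices to treat $m=l$. Each factor of $D(\nu_1+\dots+\nu_l)$ in \eqref{eq:weyl} is
the arithmetic mean of the corresponding factors of $D(l\nu_1),\dots,D(l\nu_l)$. The
inequality of arithmetic and geometric means gives
\[D(\nu_1+\dots+\nu_l)\geq\prod_{a=1}^lD(l\nu_a)^{1/l}.\]
Equality forces $\langle\nu_a,\alpha^\vee\rangle$ to be independent of $a$ for every
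$\alpha$, so that the $\nu_a$ coincide.
\end{proof}

For a non-zero dominant weight $\lambda$, let $\g_\lambda$ be the sum of the simple
ideals of $\g$ that act non-trivially on $L(\lambda)$, and put
\[\Phi_\lambda:=\{\alpha\in\Phi^+\mid\langle\lambda,\alpha^\vee\rangle>0\}.\]

\begin{lemma}\label{lem:est}
Let $\lambda\neq0$ be dominant, let $N=|\Phi_\lambda|$ and let $l\geq2$. Then:
\begin{enumerate}
\item $D(l\lambda)-D(\lambda)\geq\binom{N+l}{l}-(N+1)$ and
$D(2\lambda)\geq\frac{N+2}{2}D(\lambda)$;
\item $b(\g_\lambda)\leq\binom{N+1}{2}$;
\item $D(2\lambda)-D(\lambda)\geq b(\g_\lambda)$, and equality implies that
$\g_\lambda$ maps onto $\ssl(L(\lambda))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $\langle\rho,\alpha^\vee\rangle$ is the height of the coroot
$\alpha^\vee$. Consider the positive nilpotent subalgebra of the Lie algebra of the
dual root system, with simple root vectors $e_j$. The root spaces indexed by
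$\Phi_\lambda$ span the ideal generated by those $e_i$ for which
$\langle\lambda,\alpha_i^\vee\rangle>0$. This ideal is spanned by the brackets
$[e_{j_1},[\dots,[e_{j_m},e_i]\dots]]$. So if a height $h$ occurs among the coroots of
$\Phi_\lambda$, then all the heights $1,\dots,h$ occur.

List $\Phi_\lambda$ by increasing height of the coroots. The $k$-th coroot has height
at most $k$, and its pairing with $\lambda$ is at least $1$. Hence \eqref{eq:weyl}
reads
\[D(j\lambda)=\prod_{k=1}^N(1+jc_k),\qquad c_k\geq\frac1k.\]
Both $\prod(1+lc_k)-\prod(1+c_k)$ and $\prod(1+2c_k)/\prod(1+c_k)$ are strictly
increasing in each $c_k$. At $c_k=1/k$ we have $\prod(1+jc_k)=\binom{N+j}{j}$, which
gives both inequalities. We also see that equality in the first one forces $c_k=1/k$
for all $k$, and hence $D(\lambda)=N+1$.

(2) We may assume $\g=\g_\lambda$. Write
$\g=\mathfrak n^-\oplus\mathfrak l\oplus\mathfrak n$, where $\mathfrak n$ is the sum of
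the root spaces of $\Phi_\lambda$ and $\mathfrak l$ is the corresponding Levi
subalgebra. The kernel of the action of $\mathfrak l$ on $\mathfrak n$ also kills
$\mathfrak n^-\cong\mathfrak n^*$. It is therefore an ideal of $\g$ contained in
$\mathfrak l$. All roots of such an ideal are orthogonal to $\lambda$, so it is zero.

Thus $\uu\cap\mathfrak l$ acts faithfully, by nilpotent operators, on the
$N$-dimensional space $\mathfrak n$. Engel's theorem gives
$\dim(\uu\cap\mathfrak l)\leq\binom N2$. So $b(\g)\leq N+\binom N2=\binom{N+1}{2}$.

(3) The inequality follows from (2) and from (1) with $l=2$. If it is an equality,
then $D(\lambda)=N+1$ and $b(\g_\lambda)=\binom{N+1}{2}$. In a suitably ordered basis
of weight vectors, $\uu\cap\g_\lambda$ acts faithfully by strictly upper triangular
matrices, and $\uu^-\cap\g_\lambda$ by strictly lower triangular ones. By the count
of dimensions all such matrices occur, and they generate $\ssl_{N+1}$.
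\end{proof}

\section{Restriction to highest weights}

We first explain how the equations constrain the highest weights. This already gives
the known solvability theorem, and that case shows the method in its simplest form.
In this section and the next, we consider finite-dimensional $G$-modules
\[V=\bigoplus_{i=1}^sL(\lambda_i),\qquad W=\bigoplus_{j=1}^tL(\mu_j),\]
an integer $l\geq2$ and a $G$-linear map
\begin{equation}\label{eq:setup}
\phi:W\to\m^l\subset\Sym V
\quad\text{such that $0$ is isolated in the zero set of $\phi(W)$ in $V^*$.}
\end{equation}
We do not require $\phi$ to be injective or homogeneous.

\begin{lemma}\label{lem:count}
For every $J\subset\{1,\dots,s\}$, there are at least $|J|$ indices $j$ such that
\[\mu_j=\lambda_{i_1}+\dots+\lambda_{i_m}\]
for some $m\geq l$ and some $i_1,\dots,i_m\in J$, with repetitions allowed.
\end{lemma}

\begin{proof}
We have $\Sym(V/\uu^-V)=K[x_1,\dots,x_s]$, where $x_i$ has weight $\lambda_i$. The
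quotient map
\[\pi:\Sym V\to K[x_1,\dots,x_s]\]
is restriction to the subspace $E=(V^*)^{\uu^-}$, and it is $T$-equivariant. Each
element of $\uu^-$ acts on $\Sym V$ as a derivation which sends $V$ into $\ker\pi$.
So it sends all of $\Sym V$ into $\ker\pi$, and $\pi\phi$ vanishes on $\uu^-W$.

Consequently $\pi\phi(W)$ is spanned by the polynomials $f_j=\pi\phi(w_j)$, where $w_j$
is a highest weight vector of $L(\mu_j)$. Every monomial of $f_j$ has weight $\mu_j$
and degree at least $l$.

Let $E_J\subset E$ be the subspace on which $x_i=0$ for all $i\notin J$. The origin is
an isolated common zero of $f_1,\dots,f_t$ on $E_J$. By Krull's height theorem, at
least $\dim E_J=|J|$ of these polynomials have a non-zero restriction to $E_J$. Each
of them contains a monomial $x_{i_1}\cdots x_{i_m}$ with $m\geq l$ and
$i_1,\dots,i_m\in J$. Comparing weights proves the lemma.
\end{proof}

\begin{example}\label{ex:sl2}
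Let $G=SL_2$, so that weights are integers and $D(\lambda)=\lambda+1$. Apply
Lemma~\ref{lem:count} to $\{i\mid\lambda_i=0\}$ and, for each $c\geq1$, to
$\{i\mid\lambda_i\geq c\}$. We find that $W$ has at least as many trivial summands as
$V$. We also find that the non-trivial summands of $V$ can be matched with distinct
summands of $W$ so that $\mu\geq l\lambda$. Hence
\[\dim W-\dim V\geq(l-1)\sum_i\lambda_i.\]
If $\Der A$ is not solvable, it contains $\ssl_2$. By Section~\ref{sec:fat} we get
$\delta(A)\geq\ord(A)-1$, which is the criterion of \cite{Sch}.
\end{example}

\section{The number of equations}

For a general group the highest weights are not totally ordered. We order them by
the dimensions $D(l\lambda_i)$ instead, and Lemma~\ref{lem:concave} makes this order
compatible with addition.

\begin{proposition}\label{prop:key}
In the situation \eqref{eq:setup}, we have
\[\dim W^G\geq\dim V^G,\qquad \dim W_+\geq\sum_{\lambda_i\neq0}D(l\lambda_i).\]
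The second inequality is an equality if and only if
$W_+\cong\bigoplus_{\lambda_i\neq0}L(l\lambda_i)$.
\end{proposition}

\begin{proof}
The first inequality is Lemma~\ref{lem:count} for $J=\{i\mid\lambda_i=0\}$. For the
second one, define for each integer $c\geq1$
\[J_c=\{i\mid\lambda_i\neq0,\ D(l\lambda_i)\geq c\},\qquad
H_c=\{j\mid\mu_j\neq0,\ D(\mu_j)\geq c\}.\]
A sum of at least $l$ weights $\lambda_i$ with $i\in J_c$ is non-zero. By
Lemma~\ref{lem:concave}, the value of $D$ on it is at least $c$. So
Lemma~\ref{lem:count} gives $|H_c|\geq|J_c|$. Summing over $c$, we obtain
\[\dim W_+=\sum_{c\geq1}|H_c|\geq\sum_{c\geq1}|J_c|=\sum_{\lambda_i\neq0}D(l\lambda_i).\]

Suppose that equality holds, so that $|H_c|=|J_c|$ for all $c$. Let $\lambda\neq0$
occur $m\geq1$ times among the $\lambda_i$, and put $c=D(l\lambda)$. Apply
Lemma~\ref{lem:count} to
\[J=J_{c+1}\cup\{i\mid\lambda_i=\lambda\}.\]
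It provides at least $|J_{c+1}|+m$ indices $j$. By Lemma~\ref{lem:concave}, including
its equality case, each of them satisfies $D(\mu_j)>c$ or $\mu_j=l\lambda$. The first
alternative holds for at most $|H_{c+1}|=|J_{c+1}|$ indices. So $L(l\lambda)$ occurs at
least $m$ times in $W$.

Thus $W_+$ contains $\bigoplus_{\lambda_i\neq0}L(l\lambda_i)$, and the two modules have
the same dimension. The converse is clear.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected semisimple group, let $V=\bigoplus_{i=1}^sL(\lambda_i)$ and let
$l\geq2$. Among the fat points $A$ of order at least $l$ with an action of $G$ such
that $\m_A/\m_A^2\cong V$, the least value of $r(A)$ is
\[\sum_{i=1}^s\dim L(l\lambda_i).\]
It is attained exactly when the space of minimal equations of $A$ is isomorphic to
$\bigoplus_iL(l\lambda_i)$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:fat}, the inclusion $W\subset I\subset\m^l$ satisfies
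\eqref{eq:setup}, and $r(A)=\dim W$. Adding the two inequalities of
Proposition~\ref{prop:key} gives the lower bound and its equality case. It remains to
find an algebra for which equality holds.

Let $v\in L(\lambda)$ be a highest weight vector. Then $v^l$ generates a copy of
$L(l\lambda)$ in $\Sym^lL(\lambda)$. Put
\[A(\lambda,l):=\Sym L(\lambda)\big/\bigl(L(l\lambda)\bigr).\]
The zero set of $L(l\lambda)$ is a closed $G$-stable cone in $L(\lambda)^*$. If it were
not $\{0\}$, then by Borel's fixed point theorem it would contain the line
$(L(\lambda)^*)^{\uu^-}$. This is impossible, because $v^l$ does not vanish on that
line. Hence $A(\lambda,l)$ is finite-dimensional.

The defining ideal is generated in the single degree $l$. So $A(\lambda,l)$ has order
$l$, cotangent space $L(\lambda)$ and exactly $D(l\lambda)$ minimal equations. The
algebra $\bigotimes_iA(\lambda_i,l)$ attains the bound.
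\end{proof}

\begin{remark}\label{rem:p}
The hypothesis on the characteristic is needed. In characteristic $p$, the group
$GL_2$ acts on the complete intersection $K[x,y]/(x^p,y^p)$.
\end{remark}

\section{The size of the automorphism group}

We now remove the cotangent representation from the statement and keep only the
defect. Theorem~\ref{thm:main} says that
\begin{equation}\label{eq:defect}
\delta(A)\geq\sum_{i=1}^s\bigl(D(l\lambda_i)-D(\lambda_i)\bigr).
\end{equation}

\begin{corollary}\label{cor:flag}
Let $A$ be a fat point and $B$ a Borel subgroup of $\Aut(A)$. Then
\[\dim\Aut(A)/B\leq\delta(A).\]
Equality holds if and only if $A$ is the tensor product of a complete intersection
with algebras of the form $K[x_1,\dots,x_m]/(x_1,\dots,x_m)^2$.
\end{corollary}

\begin{proof}
Let $\g$ be a Levi subalgebra of $\Der A$ and $G$ the corresponding simply connected
group. Then $\dim\Aut(A)/B=b(\g)$. Every simple ideal of $\g$ acts non-trivially on
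some summand of $V$. So \eqref{eq:defect} with $l=2$ and Lemma~\ref{lem:est}(3) give
\begin{equation}\label{eq:chain}
\delta(A)\geq\sum_{\lambda_i\neq0}\bigl(D(2\lambda_i)-D(\lambda_i)\bigr)
\geq\sum_{\lambda_i\neq0}b(\g_{\lambda_i})\geq b(\g).
\end{equation}

Suppose that $\delta(A)=b(\g)$, and let $V_1,\dots,V_a$ be the non-trivial summands of
$V$. Equality in the last step of \eqref{eq:chain} shows that each simple ideal acts
non-trivially on exactly one $V_i$. Equality in the middle step then gives
$G=\prod_iSL(V_i)$. Equality in the first step gives
\[W\cong W^G\oplus\bigoplus_i\Sym^2V_i,\qquad\dim W^G=\dim V^G.\]

Write $S=S_0\otimes\bigotimes_i\Sym V_i$ with $S_0=\Sym V^G$. The $G$-modules
$\bigotimes_i\Sym^{k_i}V_i$ are irreducible and pairwise non-isomorphic. Hence
$W^G\subset S_0$, and the copy of $\Sym^2V_i$ in $W$ equals $u_i\cdot\Sym^2V_i$ for some
$u_i\in S_0$.

If $u_i(0)=0$, then all of $W$ vanishes on $V_i^*$, which contradicts
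\eqref{eq:setup}. So each $u_i$ is a unit in $S_\m$, and
\[A\cong C\otimes\bigotimes_i\Sym V_i/(\Sym^2V_i).\]
Here $C$ is the quotient of the localization of $S_0$ at the origin by $(W^G)$. It is
finite-dimensional and is defined by $\dim V^G$ equations, so it is a complete
intersection.

Conversely, a tensor product as in the statement, with factors in $m_1,\dots,m_a$
variables, has defect $\sum\binom{m_i}{2}$. It carries a faithful action of
$\prod SL_{m_i}$, so $b(\g)\geq\sum\binom{m_i}{2}$. Equality follows from
\eqref{eq:chain}.
\end{proof}

The rank of $\g$ is at most $b(\g)$. So a Levi subalgebra of $\Der A$ has rank at most
$\delta(A)$ and dimension at most $3\delta(A)$, however large the embedding dimension
of $A$ is.

To say exactly which Lie algebras occur, define for a simple Lie algebra $\s$
\[\delta_l(\s):=\min_{\lambda\neq0}\bigl(D(l\lambda)-D(\lambda)\bigr).\]
By \eqref{eq:weyl}, $D(l\lambda)-D(\lambda)$ is a polynomial with non-negative
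coefficients in the coordinates of $\lambda$. So the minimum is attained at a
fundamental weight. For $\s=\ssl_m$, Lemma~\ref{lem:est}(2) gives $N\geq m-1$, and
Lemma~\ref{lem:est}(1) then gives $\delta_l(\ssl_m)=\binom{m+l-1}{l}-m$.

\begin{lemma}\label{lem:add}
If $\g=\s_1\oplus\dots\oplus\s_t$ acts faithfully on $V=\bigoplus_iL(\lambda_i)$, then
\[\sum_i\bigl(D(l\lambda_i)-D(\lambda_i)\bigr)\geq\sum_{a=1}^t\delta_l(\s_a).\]
\end{lemma}

\begin{proof}
Write a dominant weight as $\lambda=\sum_a\lambda^a$, with $\lambda^a$ a weight of
$\s_a$. Put $d_a=D(\lambda^a)\geq1$ and $e_a=D(l\lambda^a)-d_a\geq0$. Then
\[D(l\lambda)-D(\lambda)=\prod_a(d_a+e_a)-\prod_ad_a\geq\sum_ae_a.\]
Now sum over $\lambda=\lambda_i$. By faithfulness, for each $a$ some $\lambda_i^a$ is
non-zero.
\end{proof}

\begin{corollary}\label{cor:real}
Let $\g=\s_1\oplus\dots\oplus\s_t$ be semisimple, let $l\geq2$ and let $\delta\geq0$.
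There is a fat point $A$ with $\ord(A)\geq l$, $\delta(A)=\delta$ and
$\g\subset\Der A$ if and only if
\[\delta\geq\delta_l(\s_1)+\dots+\delta_l(\s_t).\]
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq:defect} and Lemma~\ref{lem:add}. For sufficiency,
choose a weight $\lambda^a$ that realizes $\delta_l(\s_a)$, and put
$e=\delta-\sum_a\delta_l(\s_a)$. The algebra $K[x,y]/(x^l,y^l)^{e+1}$ has $e+2$ minimal
equations, so it has defect $e$, and its order is at least $l$. Its tensor product
with $\bigotimes_aA(\lambda^a,l)$ has the required properties.
\end{proof}

\section{Self-equivalences of elliptic spaces}

A simply connected space $X$ is \emph{elliptic} if $H^*(X;\QQ)$ and
$\pi_*(X)\otimes\QQ$ are finite-dimensional. Its minimal Sullivan model
$(\Lambda Z,d)$ then has finitely many generators, and $Z$ is dual to
$\pi_*(X)\otimes\QQ$. We use two classical results.

\begin{theorem}[{Halperin \cite{Ha}; see also \cite[\S32]{FHT}}]\label{thm:pure}
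Let $X$ be elliptic and let $\phi$ be the composition
\[Z^{\mathrm{odd}}\xrightarrow{\ d\ }\Lambda Z\longrightarrow
\Lambda Z/(Z^{\mathrm{odd}})=\Sym Z^{\mathrm{even}}.\]
Then the quotient of $\Sym Z^{\mathrm{even}}$ by the ideal generated by the image of
$\phi$ is finite-dimensional.
\end{theorem}

\begin{theorem}[{Sullivan \cite[\S6]{Su}}]\label{thm:sull}
The group $\Aut(\Lambda Z,d)$ is linear algebraic over $\QQ$, and the automorphisms
homotopic to the identity form a unipotent normal subgroup. The rational points of
the quotient are the homotopy classes of self-equivalences of $X_\QQ$.
\end{theorem}

Let $\mathfrak e(X)$ be the complexified Lie algebra of this quotient. By Levi's
theorem, a semisimple Lie algebra embeds in $\mathfrak e(X)$ if and only if it embeds
in the complexified Lie algebra of $\Aut(\Lambda Z,d)$.

In that case its simply connected group $G$ acts on $\Lambda Z\otimes\CC$. We extend
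scalars to $K=\CC$ and choose the space of generators $Z$ to be $G$-stable. Then $\g$
acts faithfully on $Z$. The map $\phi$ is $G$-linear, and its image lies in $\m^2$ by
minimality. By Theorem~\ref{thm:pure}, we are in the situation \eqref{eq:setup} with
\[V=Z^{\mathrm{even}},\qquad W=Z^{\mathrm{odd}},\qquad l=2,\qquad
\dim W-\dim V=\kappa(X).\]
The new feature is that $\g$ need not act faithfully on $V$.

For a simple Lie algebra $\s$, let $d(\s)$ be the least dimension of a non-trivial
representation. Recall that $c(\ssl_2)=1$, and that $c(\s)=d(\s)$ in all other cases.

\begin{theorem}\label{thm:ell}
Let $\g=\s_1\oplus\dots\oplus\s_t$ be a sum of complex simple Lie algebras and let
$k\geq0$. There is an elliptic space $X$ with $\kappa(X)=k$ and
$\g\subset\mathfrak e(X)$ if and only if $k\geq c(\s_1)+\dots+c(\s_t)$.
\end{theorem}

\begin{proof}
We first note that $\delta_2(\s)\geq c(\s)$ for every simple $\s$. For $\ssl_2$ both
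sides are $1$. Otherwise $b(\s)>1$, so $N\geq2$ by Lemma~\ref{lem:est}(2). Then
Lemma~\ref{lem:est}(1) gives $D(2\lambda)-D(\lambda)\geq D(\lambda)\geq d(\s)$.

Suppose that $\g\subset\mathfrak e(X)$. Write $\g=\g'\oplus\g''$, where $\g''$ is the
kernel of the action on $V$. Write $W=W'\oplus W''$, where $W'=W^{\g''}$ and
$W''=\g''W$. Since $\g''$ acts trivially on $\Sym V$, the map $\phi$ vanishes on $W''$.
Hence $\phi|_{W'}$ still satisfies \eqref{eq:setup}. As $\g'$ acts faithfully on $V$,
Proposition~\ref{prop:key} and Lemma~\ref{lem:add} give
\[\dim W'-\dim V\geq\sum_{\s_a\subset\g'}\delta_2(\s_a)\geq\sum_{\s_a\subset\g'}c(\s_a).\]

The algebra $\g''$ acts faithfully on $W''$. Its irreducible modules are tensor products
of irreducible modules of its simple ideals, and a product of integers $\geq2$ is at
least their sum. Therefore
\[\dim W''\geq\sum_{\s_a\subset\g''}d(\s_a)\geq\sum_{\s_a\subset\g''}c(\s_a).\]
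Adding the two inequalities proves that the condition is necessary.

For the converse, the space $(S^3)^m$ has $\kappa=m$, and $GL_m$ acts on its minimal
model. Taking $m=d(\s)$ deals with every simple $\s\not\cong\ssl_2$. For $\ssl_2$,
consider the minimal Sullivan algebra
\[\Lambda(x_1,x_2,y_1,y_2,y_3),\qquad dx_i=0,\quad dy_1=x_1^2,\quad dy_2=x_1x_2,\quad dy_3=x_2^2,\]
with $|x_i|=2$ and $|y_j|=3$. Its cohomology is a finitely generated module over
$\QQ[x_1,x_2]/(x_1,x_2)^2$, so it is the model of an elliptic space $Y$. We have
$\kappa(Y)=1$, and $GL_2$ acts on the model.

Now take the product of one such space for each $\s_a$, together with
$k-\sum_ac(\s_a)$ further copies of $S^3$.
\end{proof}

Finally, the semisimple part of the group of self-equivalences can move only a bounded
part of the rational homotopy.

\begin{corollary}\label{cor:ell}
Let $X$ be elliptic and let $\g$ be a Levi subalgebra of $\mathfrak e(X)$. Then
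$\rk\g\leq\kappa(X)$, with equality if and only if $\g$ is a sum of $\kappa(X)$ copies
of $\ssl_2$. Moreover,
\[\dim\bigl(\pi_{\mathrm{even}}(X)\otimes\CC\bigr)_+\leq2\kappa(X),\qquad
\dim\bigl(\pi_{\mathrm{odd}}(X)\otimes\CC\bigr)_+\leq3\kappa(X).\]
All three bounds are attained for every value of $\kappa(X)$.
\end{corollary}

\begin{proof}
We have $c(\ssl_2)=\rk\ssl_2$, while $c(\s)=d(\s)>\rk\s$ for every other simple $\s$.
So the first statement follows from Theorem~\ref{thm:ell}.

By Proposition~\ref{prop:key} and Lemma~\ref{lem:est}(1), we have
\[\dim W_+-\dim V_+\leq\kappa(X),\qquad\dim W_+\geq\tfrac32\dim V_+.\]
Hence $\dim V_+\leq2\kappa(X)$ and $\dim W_+\leq3\kappa(X)$. All three bounds are
equalities for the powers of the space $Y$ from the proof of Theorem~\ref{thm:ell}.
\end{proof}

\begin{thebibliography}{FHT01}

\bibitem[AH78]{AH} C. Allday, S. Halperin, \emph{Lie group actions on spaces of finite
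rank}, Quart. J. Math. Oxford 29 (1978).

\bibitem[Bo91]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd edition, Graduate Texts
in Mathematics 126, Springer, 1991.

\bibitem[FHT01]{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational homotopy
theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[FH79]{FH} J. Friedlander, S. Halperin, \emph{An arithmetic characterization of
the rational homotopy groups of certain spaces}, Invent. Math. 53 (1979), 117--133.

\bibitem[Ha77]{Ha} S. Halperin, \emph{Finiteness in the minimal models of Sullivan},
Trans. Amer. Math. Soc. 230 (1977), 173--199.

\bibitem[Hu72]{Hu} J. E. Humphreys, \emph{Introduction to Lie algebras and representation
theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[KP87]{KP} H. Kraft, C. Procesi, \emph{Graded morphisms of $G$-modules}, Ann.
Inst. Fourier 37 (1987), no. 4, 161--166.

\bibitem[Ma26]{Ma} G. Ma, \emph{The Halperin conjecture and negative derivations of
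weighted Artinian complete intersection algebras}, arXiv:2612.21004.

\bibitem[Pe14]{Pe} A. Perepechko, \emph{On solvability of the automorphism group of a
finite-dimensional algebra}, J. Algebra 403 (2014), 445--458.

\bibitem[Sch10]{Sch} M. Schulze, \emph{A solvability criterion for the Lie algebra of
derivations of a fat point}, J. Algebra 323 (2010), 2916--2921.

\bibitem[Su77]{Su} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ.
Math. IH\'ES 47 (1977), 269--331.

\bibitem[Y91]{Y} S. S.-T. Yau, \emph{Solvability of Lie algebras arising from isolated
singularities and nonisolatedness of singularities defined by $sl(2,\CC)$ invariant
polynomials}, Amer. J. Math. 113 (1991), 773--778.

\end{thebibliography}
\end{document}
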